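# Theta Functions and Motion around Black Holes in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geodesic equations have been solved exactly when they reduce to the inversion of single elliptic or hyperelliptic integrals. This leaves out black holes with general rotation in more than five dimensions, where several integrals stay coupled, and the non-hyperelliptic curves of alternative gravity theories. Here both cases are solved. For the Kerr–(anti-)de Sitter black hole in any dimension $D$, with arbitrary rotation parameters, all coordinates of a generic geodesic are given in closed form by radial integrals and a theta function of genus at most $\lfloor D/2\rfloor-1$. For one Abelian integral on an arbitrary curve we give an inversion that is regular along the whole orbit. We also prove the hyperelliptic inversion formula conjectured by Enolski et al., find all derivative orders for which it holds, and correct the equations for its domain, which fail for genus $g\ge4$.

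## 1. Introduction

Much of what is known about a black hole spacetime comes from the orbits of particles and light. For Schwarzschild and Kerr these are given by elliptic functions [1]. Hackmann and Lämmerzahl [2], building on [3], reached genus two by restricting the Kleinian $\sigma$-function to the theta divisor. Enolski et al. [4,5] proposed the extension to hyperelliptic curves of any genus. The review by Grunau and Kunz [6] describes this method and illustrates it in genus two. As presented there, the method has three limitations.

First, it inverts one integral at a time. The Hamilton–Jacobi equation of the Myers–Perry and Kerr–(anti-)de Sitter black holes [7,8] separates in all dimensions [9], but the resulting quadratures are coupled [10]. Orbits have been studied for one rotation parameter [4] and for equal ones [11], and near-horizon geometries have been treated by quadratures [12]. With general rotation, closed forms are known to us only for $D\le5$ [13,14]. The most recent is due to Sarıoğlu and Yılmaz [14], who note that decoupling by one change of parameter is special to $D=4,5$.

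Second, it needs a hyperelliptic curve. Hořava–Lifshitz and Gauss–Bonnet black holes lead to curves of degree four in the velocity. These were studied numerically [15], and their exact treatment is posed as a challenge in [6]. Inversion formulae for non-hyperelliptic curves exist for various normal forms [16,17], but finding an orbit also requires usable equations for the argument of these formulae (see [18]).

Third, the formula for higher genus in [4–6] is a conjecture. It is known for $g=3$ [19]. Matsutani and Previato [16] proved related formulae in every genus, for instance $x=-\sigma_{146\dots}/\sigma_{246\dots}$.

We remove these limitations in turn. The main new result is the solution for rotating black holes in all dimensions (Result 3). Result 1 inverts an integral of any kind on any curve. Its ingredients are classical, and its use lies in a system of equations that is regular along the entire orbit. Result 2 settles the conjecture with the help of an expansion theorem of Nakayashiki [20].

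## 2. Geodesic Equations of Black Hole Spacetimes

Geodesics with affine parameter $\tau$ are generated by $H=\frac12g^{ab}p_ap_b$. We write $2H=\delta$, with $\delta=-1$ for particles and $\delta=0$ for light.

Consider first a static, spherically symmetric metric with $-g_{tt}=1/g_{rr}=f(r)$. With energy $E$, angular momentum $L\ne0$, $x=1/r$ and $y=dx/d\varphi$, one has

$$
y^2=\frac{E^2}{L^2}-f\Big(x^2-\frac{\delta}{L^2}\Big),\qquad d\varphi=\frac{dx}{y},\qquad d\tau=\frac{d\varphi}{Lx^2},\qquad dt=\frac{E}{f}\,d\tau . \tag{1}
$$

If $f$ is algebraic, one Abelian integral has to be inverted.

For rotating black holes the Hamiltonian will take the Stäckel form

$$
2H=\sum_{\nu=0}^{g}\frac{H_\nu(x_\nu,p_\nu)}{U_\nu},\qquad \Pi(z)=\prod_{\nu=0}^g(z-x_\nu),\qquad U_\nu=\Pi'(x_\nu). \tag{2}
$$

Let $N(z)$ be the polynomial of degree at most $g$ with $N(x_\nu)=H_\nu$. Its coefficient of $z^g$ is $\delta$, and by Stäckel's theorem all its coefficients are conserved. We shall use the interpolation identities

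$$
\sum_\nu\frac{x_\nu^k}{U_\nu}=\begin{cases}0,&0\le k<g\\1,&k=g\end{cases},\qquad
\sum_\nu\frac1{U_\nu(z-x_\nu)}=\frac1{\Pi(z)},\qquad
\sum_\nu\frac{x_\nu^g}{U_\nu(1-\lambda x_\nu)}=\prod_\nu\frac1{1-\lambda x_\nu}. \tag{3}
$$

## 3. Abelian Integrals

### 3.1. Sums of Integrals

Let $X$ be a compact Riemann surface of genus $g\ge1$, cut along canonical cycles $\mathfrak a_k,\mathfrak b_k$. Let $\omega_k$ be the normalized holomorphic differentials, $\mathfrak A$ the Abel map and $\theta$ the theta function.

We use Riemann's theorem in the following form [21]. There is a vector $\vec K$ such that $P\mapsto\theta(\vec v-\mathfrak A(P))$ is not identically zero exactly when

$$
\vec v\equiv\mathfrak A(\mathcal D)+\vec K \tag{4}
$$

modulo periods for a non-special divisor $\mathcal D=P_1+\dots+P_g$. In that case $\mathcal D$ is the zero divisor of this function, and $\mathcal D\mapsto\vec v$ is locally biholomorphic. We call such $\vec v$ *regular*.

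For a meromorphic differential $\Omega$ with poles $T$, define

$$
\Phi_\Omega(\vec v)=\sum_T\operatorname*{Res}_{P=T}\Big[\Omega(P)\ln\theta(\vec v-\mathfrak A(P))\Big]+\sum_kv_k\oint_{\mathfrak a_k}\Omega . \tag{5}
$$

A simple pole contributes a multiple of $\ln\theta(\vec v-\mathfrak A(T))$, and a higher pole also contributes derivatives of this function. If $\mathcal D$ is non-special and contains no pole of $\Omega$, then under a motion of $\mathcal D$

$$
\sum_{\alpha=1}^g\Omega(P_\alpha)=d\Phi_\Omega(\vec v). \tag{6}
$$

This formula is classical (cf. [22]), and we recall the proof. The function $\rho(P)=\sum_kdv_k\,\partial_k\ln\theta(\vec v-\mathfrak A(P))$ is unchanged along $\mathfrak a_k$ and increases by $2\pi i\,dv_k$ along $\mathfrak b_k$. Integration around the cut surface shows that the residues of $\rho\,\Omega$ add up to $-\sum_kdv_k\oint_{\mathfrak a_k}\Omega$. If the $P_\alpha$ are distinct, the residue at $P_\alpha$ is $-\Omega(P_\alpha)$, which gives (6). Coinciding points follow by continuity.

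### 3.2. One Integral on an Arbitrary Curve

Let $g\ge2$. We want a meromorphic function $x$ on $X$ as a function of $\varphi=\int\Omega$. The method of [2–6] sends $g-1$ points of $\mathcal D$ to infinity, where $\theta$ vanishes to high order. We keep them at distinct points instead.

A generic effective divisor $S'$ of degree $g-1$ lies in the zero divisor $S+S'$ of a holomorphic differential that is unique up to a factor. Only finitely many $S'$ give the same differential, so this differential is generic too. The canonical system has no base points. Hence the points of $S=S_1+\dots+S_{g-1}$ are distinct and avoid the poles of $\Omega$ and $x$. By Riemann–Roch, no further differential vanishes on $S$. Therefore $P+S$ is special exactly when $P\in S'$.

Now set

$$
f_j(\vec v)=\theta(\vec v-\mathfrak A(S_j)),\qquad j=1,\dots,g-1 .
$$

For regular $\vec v$, Riemann's theorem shows that all $f_j$ vanish exactly when $\mathcal D=P+S$ with $P\notin S'$.

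At such a point the gradients of the $f_j$ are independent. To see this, take a local coordinate centred at $S_j$. By the Weierstraß preparation theorem, $\theta(\vec v-\mathfrak A(\cdot))$ is a unit times the monic polynomial whose roots are the points of $\mathcal D$ near $S_j$. The coefficients of these polynomials belong to a coordinate system on the space of divisors, and hence on the space of $\vec v$. Up to a unit, $f_j$ is the constant coefficient of the $j$th polynomial.

Let $m_k$ be $(-1)^k$ times the minor of the $(g-1)\times g$ matrix $(\partial_lf_j)$ obtained by deleting column $k$. Then $\vec m$ spans the kernel of this matrix. So does the non-zero tangent vector $(\omega_1(P),\dots,\omega_g(P))$ of the solution curve. Finally, the Jacobian determinant of $(f_1,\dots,f_{g-1},\Phi_\Omega)$ is $\pm\vec m\cdot\nabla\Phi_\Omega$. By (6), this is a non-zero multiple of $\Omega(P)$. We have shown:

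**Result 1.** *The regular solutions of $f_1=\dots=f_{g-1}=0$ are exactly the vectors $\vec v\equiv\mathfrak A(P+S)+\vec K$ with $P\in X\setminus S'$. Along any path that avoids $S'$ and the poles of $\Omega$ and $x$, the inversion of $\varphi-\varphi_{\rm in}=\int_{P_{\rm in}}^P\Omega$ is*

$$
x=x_{\rm in}+\Phi_{dx}(\vec v)-\Phi_{dx}(\vec v_{\rm in}),\qquad (\omega_1:\dots:\omega_g)(P)=(m_1:\dots:m_g)(\vec v), \tag{7}
$$

*where $\vec v$ is continued from $\vec v_{\rm in}$ as a solution of*

$$
f_1(\vec v)=\dots=f_{g-1}(\vec v)=0,\qquad \Phi_\Omega(\vec v)-\Phi_\Omega(\vec v_{\rm in})=\varphi-\varphi_{\rm in}. \tag{8}
$$

*The Jacobian determinant of (8) vanishes only where $\Omega(P)=0$.*

An orbit is a real curve in $X$, so $S'$ can be chosen off it. Along an orbit $\Omega$ pulls back to $d\varphi$, so it has neither zeros nor poles there. Thus (8) is regular on the whole orbit, including its turning points.

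### 3.3. The Hyperelliptic Inversion Formula

Let $X$ be the smooth curve $y^2=4x^{2g+1}+\dots$ with $g\ge3$. Let $du_i=x^{i-1}dx/y$ and $\partial_i=\partial/\partial u_i$. Denote by $\Theta_k\subset\mathbb C^g$ the set of sums of $k$ integrals $\int_\infty^Pd\vec u$ along arbitrary paths, with $\Theta_0$ the period lattice. The conjecture of [4–6] is that on $\Theta_1$

$$
x=-\frac{\partial_1\partial_g^n\sigma}{\partial_2\partial_g^n\sigma} \tag{9}
$$

for $n=n_0+1$, where $n_0=(g-2)(g-3)/2$. In [6] the stratum $\Theta_1$ is described by

$$
\partial_g^j\sigma=0,\qquad j=0,\dots,g-2. \tag{10}
$$

Give the increment $s_i$ of $u_i$ the weight $2(g-i)+1$, and put $t_{2(g-i)+1}=s_i$. The hyperelliptic case of Nakayashiki's expansion theorem [20] states that for $\vec u\in\Theta_{g-m}\setminus\Theta_{g-m-1}$

$$
\sigma(\vec u+\vec s)=C\,\big(\mathsf S_{(m,m-1,\dots,1)}(t)+\text{terms of higher weight}\big),\qquad C\ne0 . \tag{11}
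$$

Here $\mathsf S$ is the Schur function in the variables defined by $\exp\sum t_kz^k=\sum \mathsf S_{(k)}z^k$. On the $t_1$-axis, a Schur function of weight $d$ is a positive multiple of $t_1^d$. So $\sigma$ vanishes at $\vec u$ in the direction $u_g$ to the exact order $m(m+1)/2$.

It follows that (10) holds exactly where $m(m+1)/2\ge g-1$. For $g\ge4$ this includes $m=g-2$, that is, the surface $\Theta_2$. In contrast, the derivatives of orders $j(j+1)/2$, $j=0,\dots,g-2$, all vanish exactly where $m\ge g-1$.

Now let $\vec u\in\Theta_1\setminus\Theta_0$, so that $m=g-1$. The shifted parts of the partition in (11) are $1,3,\dots,2m-1$. By the Murnaghan–Nakayama rule [23], $\partial/\partial t_{2j-1}$ lowers one of them by $2j-1$ in all possible ways, with a minus sign for each part that is passed over. Exactly $j-1$ parts are always passed over, and there is at least one term if $j\le m$. Hence nothing cancels on the $t_1$-axis. Counting weights, we obtain for $i=2,\dots,g$

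$$
\partial_i\partial_g^l\sigma(\vec u)=0\ \text{ for }l<n_0+2(i-2),\qquad \partial_i\partial_g^{\,n_0+2(i-2)}\sigma(\vec u)\ne0 . \tag{12}
$$

For $l<g(g-1)/2=n_0+2g-3$, the function $\partial_g^l\sigma$ vanishes on all of $\Theta_1$. Differentiation along the curve gives $\sum_ix^{i-1}\partial_i\partial_g^l\sigma=0$. With (12) this becomes

$$
(\partial_1+x\,\partial_2)\,\partial_g^l\sigma=\begin{cases}0,&l\le n_0+1,\\ -x^2\,\partial_3\partial_g^l\sigma,&l=n_0+2,\end{cases} \tag{13}
$$

and the second expression is non-zero for $x\ne0$.

It remains to examine the denominator for $n=n_0+1$ and to exclude larger $n$. For a period $\vec q$ one has $\sigma(\vec u+\vec q)=\pm e^{\vec\eta\cdot(\vec u+\vec q/2)}\sigma(\vec u)$. The second-kind periods $\vec\eta$ form a group that spans $\mathbb C^g$ by the Legendre relation. Therefore no non-zero polynomial vanishes on all of them.

The shift by $\vec q$ adds $(n_0+1)\eta_g$ to the ratio $\partial_2\partial_g^{n_0+1}\sigma/\partial_2\partial_g^{n_0}\sigma$. So $\partial_2\partial_g^{n_0+1}\sigma$ does not vanish identically on the connected curve $\Theta_1$.

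Next let $G(s)$ and $G_0(s)$ be the values of $\partial_1\sigma+x\,\partial_2\sigma$ and $\sigma$ at $\vec u+(0,\dots,0,s)$. The shift replaces $G$ by a non-zero multiple of $e^{\eta_gs}[G+(\eta_1+x\eta_2)G_0]$. If (9) holds for some $n$, the coefficient of $s^n$ in this expression vanishes for all periods, and hence for all $\vec\eta\in\mathbb C^g$. Taking $\eta_1=\eta_2=0$ and varying $\eta_g$ gives $G=O(s^{n+1})$. By (13), $n\le n_0+1$. In summary:

**Result 2.** *Let $g\ge3$.*

1. *Formula (9) holds on $\Theta_1$ exactly for $n=n_0$ and $n=n_0+1$. In particular, the conjectured formula is true. For $n_0$ the denominator vanishes at no finite point of the curve, and for $n_0+1$ at most on a discrete set. For smaller $n$ the quotient is $0/0$.*
2. *Conditions (10) do not define $\Theta_1$ for any $g\ge4$. A correct set of $g-1$ conditions is $\partial_g^{\,j(j+1)/2}\sigma=0$, $j=0,\dots,g-2$.*

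Derivatives with repeated $\partial_g$ are also treated in [16], and we claim no priority for the case $n=n_0$.

## 4. Geodesic Motion for Higher Genus

### 4.1. Kerr–(Anti-)de Sitter Black Holes in All Dimensions

We collect the rotation parameters $a_i$ in a real antisymmetric $(D-1)\times(D-1)$ matrix $\mathsf a$, which acts in the $i$th plane as $a_i$ times the generator of rotations. Let $b_j\ge0$ be the distinct eigenvalues of $-\mathsf a^2$. A point of $S^{D-2}$ is written as $\vec n=\sum_j\mu_j\vec e_j$, with $\vec e_j$ a unit vector in the $j$th eigenspace. This notation includes equal and vanishing rotation parameters.

Let $R_{ab}=(D-1)\lambda g_{ab}$ and $\Xi_j=1+\lambda b_j>0$. In Boyer–Lindquist coordinates the metric of [8] reads

$$
ds^2=d\bar s^2+\frac{2M}{U}\kappa^2+\frac{2MU}{V(V-2M)}dr^2,\qquad
d\bar s^2=-(1-\lambda|\vec Z|^2)dt^2+|d\vec Z|^2+\frac{\lambda(\vec Z\cdot d\vec Z)^2}{1-\lambda|\vec Z|^2}, \tag{14}
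$$

with

$$
\vec Z=\sum_jZ_j\vec e_j,\qquad Z_j^2=\frac{r^2+b_j}{\Xi_j}\mu_j^2,\qquad
\kappa=\sum_j\frac{\mu_j^2}{\Xi_j}\big(dt-\mathsf a\vec e_j\cdot d\vec e_j\big),
$$

$$
U=\det(r+\mathsf a)\sum_j\frac{\mu_j^2}{r^2+b_j},\qquad V=\frac{1-\lambda r^2}{r^2}\det(r+\mathsf a).
$$

For $\lambda=0$ this is the Myers–Perry metric.

We consider a geodesic on an interval $I$ on which $r>0$ and $V(V-2M)\ne0$. It is real analytic there. If some $\mu_j$ vanishes identically, the geodesic is also a geodesic of the submanifold $\mu_j=0$. The metric of this submanifold is (14) with $j$ omitted from all sums. We label the remaining eigenspaces by $j=0,\dots,g$, so that $g\le\lfloor D/2\rfloor-1$. Their $\mu_j$ have only isolated zeros, and we start at a point where all of them are positive.

**Separation of variables.** Separability is known [9], but we need it in a form that allows equal $a_i$. Put

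$$
B(z)=\prod_{j=0}^g(z+b_j),\qquad Q(z)=(1-\lambda z)B(z),\qquad \Xi=\prod_{j=0}^g\Xi_j,
$$

$$
h(r)=\frac{2M\,B(r^2)}{\det(r+\mathsf a)},\qquad \Delta(r)=Q(r^2)-r^2h(r).
$$

As in [24] we use Jacobi's coordinates. These are $x_0=r^2$ and the zeros $x_1,\dots,x_g$ of

$$
\mathcal U(z)=B(z)\sum_j\frac{\mu_j^2}{z+b_j}=\prod_{\alpha=1}^g(z-x_\alpha), \tag{15}
$$

which interlace the numbers $-b_j$. Evaluating (15) at $-b_j$, $1/\lambda$ and $r^2$ gives, in the notation of (2),

$$
\mu_j^2=\frac{\mathcal U(-b_j)}{B'(-b_j)},\quad Z_j^2=-\frac{\Pi(-b_j)}{Q'(-b_j)},\quad 1-\lambda|\vec Z|^2=\frac1\Xi\prod_\nu(1-\lambda x_\nu),\quad \frac{2M}U=\frac h{U_0}. \tag{16}
$$

Also $V/(V-2M)=Q/\Delta$. Here and in all radial expressions, $Q$ means $Q(r^2)$.

For $\lambda\ne0$, define $b_*=-1/\lambda$ and $Z_*^2=(1-\lambda|\vec Z|^2)/\lambda$. The second formula of (16) then holds for $Z_*$ as well. The part of $d\bar s^2$ that involves the $dx_\nu$ is $dZ_*^2+\sum_jdZ_j^2$. Its $(\nu,\nu')$ component is $-\frac14$ times the sum of the residues of

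$$
\frac{\Pi(z)}{Q(z)(z-x_\nu)(z-x_{\nu'})}
$$

at the zeros of $Q$. By the residue theorem this part equals $\sum_\nu U_\nu\,dx_\nu^2/(4Q(x_\nu))$. The case $\lambda=0$ follows by continuity. The $\nu=0$ term is $U\,dr^2/V$, so the last term of $ds^2$ replaces $Q(x_0)$ by $\Delta$.

Let $E=-p_t$ and let $\vec p_j$ be the momentum on the unit sphere of $\vec e_j$. Put $L_j=|\vec p_j|$ and $J_j=\vec p_j\cdot\mathsf a\vec e_j$. Since $1-\lambda|\vec Z|^2=(1-\lambda r^2)\sum_j\mu_j^2/\Xi_j$, the inverse of the background metric gives

$$
\bar g^{-1}(\kappa,\kappa)=-\frac UV,\qquad \bar g^{-1}(\kappa,p)=\ell(r):=\frac{E}{1-\lambda r^2}-\sum_j\frac{J_j}{r^2+b_j}.
$$

The term in $\kappa^2$ has rank one, so the inverse of (14) yields

$$
2H=-\frac{E^2}{1-\lambda|\vec Z|^2}+\sum_j\frac{L_j^2}{Z_j^2}+\sum_\alpha\frac{4Q(x_\alpha)p_\alpha^2}{U_\alpha}+\frac1{U_0}\Big(4\Delta p_0^2-\frac{hQ\ell^2}{\Delta}\Big). \tag{17}
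$$

For $D=5$ this agrees with Equation (26) of [14]. The quantities $E$, $L_j^2$ and $J_j$ Poisson-commute with each other and are conserved. By (3) and (16), the Hamiltonian has the form (2) with

$$
H_\alpha=4Q(x_\alpha)p_\alpha^2-Y(x_\alpha),\qquad H_0=4\Delta p_0^2-Y(r^2)-\frac{hQ\ell^2}\Delta,
$$

$$
Y(z)=\frac{\Xi E^2z^g}{1-\lambda z}-\sum_j\frac{Q'(-b_j)L_j^2}{z+b_j}.
$$

Set $w_\alpha=2Q(x_\alpha)p_\alpha$ and $w_0=2\Delta p_0$. The relations $H_\nu=N(x_\nu)$ become $w_\alpha^2=F(x_\alpha)$ and $w_0^2=R(r)$, where

$$
F(z)=Q(z)\big(Y(z)+N(z)\big),\qquad R(r)=\frac{\Delta}{Q}F(r^2)+hQ\ell^2 . \tag{18}
$$

Hamilton's equations give

$$
\frac{dx_\nu}{d\tau}=\frac{2w_\nu}{U_\nu},\qquad \frac{dw_\alpha}{d\tau}=\frac{F'(x_\alpha)}{U_\alpha}. \tag{19}
$$

The second equation follows from the first where $w_\alpha\ne0$, and elsewhere by continuity in phase space.

**Radial and polar motion.** Generalizing Mino time [25], define $d\gamma=d\tau/U_0$, where $U_0=\mathcal U(r^2)>0$. The radial equation then decouples:

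$$
\Big(r\frac{dr}{d\gamma}\Big)^2=R(r). \tag{20}
$$

The $g$ polar equations stay coupled. However, $F$ is a polynomial of degree at most $2g+2$. We assume

$$
\deg F\ge2g+1\quad\text{and all zeros of $F$ are simple}. \tag{21}
$$

The $g$ points $P_\alpha=(x_\alpha,w_\alpha)$ then lie on the curve $\Gamma:\ w^2=F(z)$, whose genus is exactly $g$. So they can be found by ordinary Jacobi inversion, as in Neumann's problem on the sphere [21], with no restriction to the theta divisor.

By (19) and (21), no $w_\alpha$ vanishes identically, so $dx_\alpha/(2w_\alpha)=d\tau/U_\alpha$. Write the normalized differentials of $\Gamma$ as $\omega_k=c_k(z)\,dz/(2w)$, with $\deg c_k<g$. The first identity in (3) gives $\sum_\alpha\omega_k(P_\alpha)=-c_k(r^2)\,d\gamma$. The vector (4) of $\mathcal D=P_1+\dots+P_g$ is therefore

$$
\vec v=\vec v_{\rm in}-\int_{\gamma_{\rm in}}^\gamma\vec c\,(r^2)\,d\gamma . \tag{22}
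$$

**Angles and time.** The function $L_j^2/2$ generates motion along great circles, and $J_j$ generates the rotations $e^{\chi\mathsf a}$. These flows commute, so (17) gives

$$
\vec e_j=e^{\chi_j\mathsf a}\big(\vec e_j^{\,\rm in}\cos\psi_j+\vec k_j\sin\psi_j\big),\qquad \frac{d\psi_j}{d\tau}=\frac{L_j}{Z_j^2},\qquad \frac{d\chi_j}{d\gamma}=\frac{hQ\ell}{\Delta\,(r^2+b_j)} .
$$

Here $\vec k_j=\vec p_j^{\,\rm in}/L_j$, with $\vec k_j=0$ if $L_j=0$, and $\psi_j=\chi_j=0$ initially.

Put $\xi_j=\mu_je^{i\psi_j}$ and $\hat w_j=iQ'(-b_j)L_j$. By (18), the point $B_j=(-b_j,\hat w_j)$ lies on $\Gamma$. Equations (16) and (3) give

$$
d\ln\xi_j=\sum_\alpha\Omega_j(P_\alpha)+\frac{\hat w_j\,d\gamma}{r^2+b_j},\qquad \Omega_j=\frac{w+\hat w_j}{z+b_j}\,\frac{dz}{2w}.
$$

The differential $\Omega_j$ has only simple poles. Its residue is $1$ at $B_j$ and $-\frac12$ at each of the points $\infty_\pm$ over $z=\infty$. These two points coincide if $\deg F$ is odd. Therefore $\exp\Phi_{\Omega_j}$ equals

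$$
\Psi_j(\vec v)=\frac{\theta(\vec v-\mathfrak A(B_j))}{\sqrt{\theta(\vec v-\mathfrak A(\infty_+))\,\theta(\vec v-\mathfrak A(\infty_-))}}\ \exp\Big(\sum_kv_k\oint_{\mathfrak a_k}\Omega_j\Big). \tag{23}
$$

In the same way, $dt/d\tau=-\partial H/\partial E$ and the identity $1=\sum_\nu x_\nu^g/U_\nu$ split $dt$ and $d\tau$ into a radial part and a sum over the $P_\alpha$ of

$$
\Omega_t=\frac{\Xi E\,z^g}{1-\lambda z}\,\frac{dz}{2w},\qquad \Omega_\tau=\frac{z^g\,dz}{2w},
$$

respectively. Both sums are integrated by (6).

**Continuation through the axes.** So far we have worked near the initial point, and the coordinates $x_\alpha$ break down where some $\mu_j$ vanishes. However, $\mathcal U$ is analytic on all of $I$ by (15). So is the remainder $\mathcal V$ of $\frac12(r^2-z)\,\partial_\tau\mathcal U$ on division by $\mathcal U$. Near the initial point, (19) gives $\mathcal V(x_\alpha)=w_\alpha$. Hence $\mathcal U$ divides $F-\mathcal V^2$ there, and by analyticity on all of $I$.

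The equations $\mathcal U(z)=0$, $w=\mathcal V(z)$ thus continue $\mathcal D$ analytically over $I$. This divisor contains no full fibre of $z$, because $w$ is a polynomial in $z$ on it. On a hyperelliptic curve this means that it is non-special. Moreover, the zeros of $\mathcal U$ stay in $[-\max_jb_j,0]$, which contains neither $\infty$ nor $1/\lambda$. By Riemann's theorem, the theta functions in the denominator of (23) and in $\Phi_{\Omega_t}$, $\Phi_{\Omega_\tau}$ never vanish. All the expressions below are therefore analytic on $I$, and the identities extend to the whole interval.

**Result 3.** *Let $D\ge4$, and let $M$, $\lambda$ and the rotation parameters be arbitrary, subject to $\Xi_j>0$. Every geodesic of (14) that satisfies (21) is given on all of $I$ by (20), (22) and*

$$
\vec n=\sum_{j=0}^ge^{\chi_j\mathsf a}\big(\vec e_j^{\,\rm in}\operatorname{Re}\xi_j+\vec k_j\operatorname{Im}\xi_j\big), \tag{24}
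$$

$$
\xi_j=\mu_j^{\rm in}\,\frac{\Psi_j(\vec v)}{\Psi_j(\vec v_{\rm in})}\exp\int_{\gamma_{\rm in}}^\gamma\frac{\hat w_j\,d\gamma}{r^2+b_j},\qquad \chi_j=\int_{\gamma_{\rm in}}^\gamma\frac{hQ\ell\,d\gamma}{\Delta\,(r^2+b_j)}, \tag{25}
$$

$$
t-t_{\rm in}=\Phi_{\Omega_t}(\vec v)-\Phi_{\Omega_t}(\vec v_{\rm in})+\int_{\gamma_{\rm in}}^\gamma\frac{\Xi Er^{2g}+hQ\ell/\Delta}{1-\lambda r^2}\,d\gamma, \tag{26}
$$

$$
\tau-\tau_{\rm in}=\Phi_{\Omega_\tau}(\vec v)-\Phi_{\Omega_\tau}(\vec v_{\rm in})+\int_{\gamma_{\rm in}}^\gamma r^{2g}\,d\gamma . \tag{27}
$$

*Roots and logarithms are continued along the geodesic. For $g=0$ the $\Psi$ and $\Phi$ terms are absent, and (21) is not needed.*

If $r$ is constant, the remaining integrals are linear in $\gamma$. Otherwise $d\gamma=r\,dr/w_0$, and they are Abelian integrals on the radial curve $w_0^2=R(r)$. With the point of this curve as parameter, no transcendental equation has to be solved. If $\gamma$ is preferred as parameter, Result 1 and (6) give $r(\gamma)$ and these integrals. Elliptic or elementary functions suffice when the radial genus is below two.

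For distinct non-zero $a_i^2$ and a generic geodesic, $g=\lfloor D/2\rfloor-1$. Then $h=2M$ for odd $D$ and $h=2Mr$ for even $D$. Since $J_j^2=b_jL_j^2$, the poles of $Q\ell^2-r^2F/Q$ cancel, and $R=F+h\,(Q\ell^2-r^2F/Q)$ is a polynomial. For odd $D$ it has degree at most $2g+2$ in $r^2$, so the radial genus is at most $(D-3)/2$. For even $D$, $R/r^2$ is a polynomial of degree at most $2D-2$, so the radial genus is at most $D-2$. In particular, the polar motion in $D=6$ and $D=7$ needs only genus two.

Assumption (21) is generic, and the polar genus cannot in general be lowered. Indeed, $Y+N$ is the partial fraction expansion of $F/Q$. At almost every point of phase space, $E^2$, the coefficients of $N$ and the $L_j^2$ of eigenspaces of dimension above one vary independently. For fixed $\delta$, the polynomial $F$ thus ranges over an open set of the polynomials whose coefficient of $z^{2g+2}$ is $-\lambda\delta$. The only further condition is $F(0)=0$ when a one-dimensional eigenspace is present. So (21) holds for almost all timelike and almost all null initial data, and the curves $\Gamma$ are Zariski dense among hyperelliptic curves of genus $g$. The very general hyperelliptic Jacobian is simple [26]. For almost all geodesics, therefore, the Jacobian of $\Gamma$ does not split into factors of lower dimension.

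### 4.2. Hořava–Lifshitz and Gauss–Bonnet Black Holes

For these black holes [27,28], $f$ is a rational function plus the square root of a rational function. Equation (1) then gives the quartic curves $y^4+P^{(2)}(x)y^2+P^{(0)}(x)=0$ of [6], here with rational coefficients. Let $X$ be the Riemann surface of the component on which a non-circular orbit lies. If its genus is at least two, Result 1 with $\Omega=dx/y$ gives $r(\varphi)$. By (1), $f$ is rational in $x$ and $y$. So $d\tau$ and $dt$ are meromorphic on $X$ and are integrated by (6). This covers particles and light in any dimension.

As an illustration we take light in the Kehagias–Sfetsos spacetime [27], where $f=1+\beta r^2-\sqrt{\beta^2r^4+4\beta Mr}$ with $\beta,M>0$. With $c=\beta-E^2/L^2$ the curve is

$$
(x^2+y^2+c)^2=\beta^2+4\beta Mx^3 . \tag{28}
$$

Suppose that $(x^2+c)^2-\beta^2-4\beta Mx^3$ has simple zeros. Then there is no singular point with $y=0$. A singular point with $y\ne0$ would require $x^2+y^2+c=0$ and $x=0$, which contradicts $\beta\ne0$. The two points $\infty_\pm$ at infinity, where $y/x\to\pm i$, are smooth because $\beta M\neq0$. Thus (28) is a smooth plane quartic, so it has genus three and is not hyperelliptic.

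The function $x$ has double poles at $\infty_\pm$. These are the only poles of $dx/y$, and they are simple with residues $\pm2i$. The angle $\varphi$ is therefore an integral of the third kind. Let $\vec u$ be the linear coordinates on $\mathbb C^3$ that belong to the holomorphic differentials $(1,x,y)\,dx/[y(x^2+y^2+c)]$. Result 1 gives

$$
r(\varphi)=\frac{m_1}{m_2},\qquad \vec m=\nabla_{\vec u}f_1\times\nabla_{\vec u}f_2, \tag{29}
$$

evaluated where $f_1=f_2=0$ and

$$
2i\ln\frac{\theta(\vec v-\mathfrak A(\infty_+))}{\theta(\vec v-\mathfrak A(\infty_-))}+\sum_{k=1}^3v_k\oint_{\mathfrak a_k}\frac{dx}y=\varphi+\text{const}. \tag{30}
$$

Like the genus two formula $-\sigma_1/\sigma_2$, this solution uses only first derivatives of the theta function.

## 5. Conclusions

We have integrated the geodesic equations of the Myers–Perry and Kerr–(anti-)de Sitter black holes in all dimensions and for arbitrary rotation. The solution rests on the fact that the number of polar coordinates equals the genus of their curve. The polar motion is then an ordinary Jacobi inversion problem, driven by radial integrals. We have also extended the inversion of a single integral to all algebraic curves, which covers the quartic curves left open in [6]. Finally, we have proved the conjectured hyperelliptic formula and corrected the description of its domain.

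Some cases are not covered. Geodesics that violate (21) form a set of measure zero and require degenerate theta functions, which we have not written down. With unequal NUT parameters the polar coordinates lie on different curves, and the argument of Section 4.1 does not apply. As in genus two, Result 1 requires the solution of a transcendental system at each prescribed value of $\varphi$.
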